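# A short proof of Lorenzini's theorem on the reduction of points in the group of components

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $K$ is complete for a discrete valuation, with uniformizer $t$ and algebraically closed residue field $k$ of characteristic $p\ge 0$. Fix a smooth proper geometrically connected curve $X/K$ with jacobian $A$. Write $\Phi_K$ for the group of components of the Néron model of $A$, and $\pi_K:A(K)\to\Phi_K$ for the reduction map. A finite separable extension $F/K$ gives a homomorphism
$$\gamma_{K,F}:\Phi_K\longrightarrow\Phi_F$$
with $\gamma_{K,F}\circ\pi_K=\pi_F$ on $A(K)$. Its kernel is denoted by $\Psi_{K,F}$. Let $L/K$ be the smallest extension over which $A$ has semistable reduction; it is Galois ([Des], 5.15).

Let $P,Q\in X(K)$, and let $\ell\ne p$ be a prime. The main theorem of Lorenzini's paper [Lor1] gives a condition on the graph of a regular model under which the $\ell$-part of $\pi_K(P-Q)$ lies in $\Psi_{K,L}$, together with a formula for its order. His proof of the formula uses a matrix study of terminal chains, a perfect pairing on $\Phi_K$, a case analysis of elementary pairs, and a splitting of the group of components. Membership in $\Psi_{K,L}$ is then obtained by following the graph through tame base changes and the resolution of the resulting singularities.

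In this article both assertions are read off from one explicit vertical divisor $V$ with rational coefficients. The order is a denominator of $V$, and this denominator disappears when $V$ is pulled back to any regular model over a suitable extension. None of the tools just listed is needed. In particular we never determine the special fiber after base change, so the proof also covers $\ell=p$. The same divisor gives the converse stated as Conjecture 7.1 in [Lor1].

The divisor $V$ is not new. For an elementary pair it is, up to a scalar, the vector $\tilde RS$ of [Lor1], 4.3. The sums that give its coefficients occur in the formula for the pairing in [Lor1], 3.2 (see also [B-L]), and reading an order from such a vector is the idea of [Lor1], 4.2. These sums are distances for the metric on the dual graph used in [B-N] and [Dok]. Base change of component groups is studied by means of regular models in [Lor2] and [H-N]. What we add is the direct computation of the denominator along the whole path, and the local arguments of sections 4 and 5. Numbered references to [Lor1], and statements about what it proves or conjectures, concern its arXiv version.

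# 1 The main results

Let $\mathcal X/\mathcal O_K$ be a regular model of $X$, with special fiber $\mathcal X_k=\sum_D r(D)D$. As in [Lor1], the multiplicities $r(D)$ have greatest common divisor $1$. No normal crossings hypothesis is made. The *dual graph* $G$ has the components $D$ as vertices, with $(D\cdot D')$ edges between distinct vertices $D$ and $D'$. For a divisor $W$ on $\mathcal X$ with rational coefficients, put
$$d(W):=\big((W\cdot D)\big)_{D}\in\mathbb Q^G .$$
We call $W$ *vertical* if it is supported on $\mathcal X_k$. By Raynaud's theorem, recalled in 2.1,
$$\Phi_K=\Big\{a\in\mathbb Z^G:\ \sum_D r(D)a_D=0\Big\}\Big/\big\{d(W):\ W\text{ vertical, with integer coefficients}\big\}.\tag{1}$$

Let $(\varepsilon_D)$ be the standard basis of $\mathbb Z^G$. For distinct components $C$ and $C'$, set
$$u:=\operatorname{lcm}(r(C),r(C')),\qquad E(C,C'):=u\Big(\frac{\varepsilon_C}{r(C)}-\frac{\varepsilon_{C'}}{r(C')}\Big).$$
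Let $\tau\in\Phi_K$ be the class of $E(C,C')$, and let $\tau_\ell$ be its $\ell$-part. If $P,Q\in X(K)$ specialize to $C$ and $C'$, then $r(C)=r(C')=1$ and $\tau=\pi_K(P-Q)$.

**1.1** The pair $(C,C')$ is *weakly connected* if there is a path $C=C_0,C_1,\dots,C_n=C'$ in $G$, without repeated vertices, each edge of which disconnects $G$. Deleting these $n$ edges leaves $n+1$ connected graphs $G_0,\dots,G_n$, with $C_i\in G_i$. Put
$$r_i:=r(C_i),\qquad m_i:=\gcd\{r(D):D\in G_i\},$$
$$w_i:=\gcd(r_{i-1},r_i),\qquad w:=\operatorname{lcm}(w_1,\dots,w_n).$$
We have $m_i\mid r_i$, and the relation $(\mathcal X_k\cdot C_i)=0$ gives
$$m_i\mid r_{i-1}+r_{i+1}\qquad(0<i<n).\tag{2}$$
Given a prime $\ell$, the pair is *$\ell$-breakable* if $\ell\nmid w$, that is, if no two consecutive $r_i$ are divisible by $\ell$. We let $\lambda(C,C')$ be the largest power of $\ell$ dividing one of the integers $r_i/m_i$, $0<i<n$. It is $1$ when $n=1$.

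**1.2** These definitions agree with those of [Lor1], 1.1 and 1.2, which are phrased in terms of nodes (vertices of degree greater than 2) and of the chains between them. Indeed, if $0<i<n$ and $C_i$ is not a node, then $G_i=\{C_i\}$. Hence $r_i/m_i=1$, and $w_i=w_{i+1}$ by (2). So only the nodes contribute to $\lambda(C,C')$, and the $w_i$ are exactly the weights of the chains that make up the path.

**Theorem 4.2.** *Let $\ell$ be any prime. Let $(C,C')$ be a weakly connected $\ell$-breakable pair with $\ell\nmid r(C)r(C')$. Then $\tau_\ell$ lies in $\Psi_{K,L}$, and its order is $\lambda(C,C')$. In particular, this holds for the $\ell$-part of $\pi_K(P-Q)$ when $P,Q\in X(K)$ specialize to such a pair.*

For $\ell\neq p$, this is Theorem 6.5 of [Lor1].

**Theorem 5.1.** *Let $\ell\ne p$ be a prime, and let $(C,C')$ be a weakly connected pair with $\ell\nmid r(C)r(C')$. Then the order of $\tau_\ell$ in $\Phi_K/\Psi_{K,L}$ is the largest power of $\ell$ dividing $w$. In particular, $\tau_\ell\in\Psi_{K,L}$ if and only if the pair is $\ell$-breakable.*

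This proves Conjecture 7.1 of [Lor1], and contains Theorem 7.3 there. We do not discuss the results of [Lor1] on multiply connected pairs, on the subgroup $\Theta_K^{[3]}$, or on $\ell$-divisibility.

We construct $V$ in section 2, compute the order in section 3, and complete the proof of Theorem 4.2 in section 4. Section 5 treats the converse and is not used in that proof.

# 2 The divisor attached to a path

**Facts 2.1** We use four standard results.

(a) (Raynaud; [BLR], 9.5/9 and 9.6/1.) Formula (1) holds. The map $\pi_K$ from $A(K)=\operatorname{Pic}^0(X)$ to $\Phi_K$ is surjective. If a divisor $\Delta$ on $\mathcal X$ has degree zero on $X$, then $\pi_K(\Delta|_X)$ is the class of $d(\Delta)$.

(b) ([Liu], 9.1.23.) A vertical divisor $W$ satisfies $d(W)=0$ if and only if it is a rational multiple of $\mathcal X_k$.

(c) (Lipman; [Liu], 8.3.44.) For every finite separable $F/K$, there is a regular model $\mathcal Z/\mathcal O_F$ of $X_F$ with a morphism $g:\mathcal Z\to\mathcal X$ extending $X_F\to X$.

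(d) ([BLR], 7.4/3.) If $F\supseteq L$, then $\Phi_L\to\Phi_F$ is injective. Thus $\Psi_{K,F}=\Psi_{K,L}$.

Statements (a) and (b) apply equally to $\mathcal Z$. Since $F/K$ is totally ramified, $g^*\mathcal X_k=[F:K]\,\mathcal Z_k$.

**2.2** From now on, $(C,C')$ is weakly connected. For $1\le i\le n$, cut the special fiber at the $i$-th edge of the path:
$$\mathcal X_k=H_i'+H_i,\qquad H_i:=\sum_{D\in G_i\cup\dots\cup G_n}r(D)D .$$
Only one edge of $G$ joins the two sides. Therefore $H_i'$ and $H_i$ meet at a single point $x_i$, where $C_{i-1}$ and $C_i$ cross transversally. No other component passes through $x_i$. Define
$$V:=\sum_{i=1}^n\frac{H_i}{r_{i-1}r_i}.$$
The coefficient in $V$ of a component $D\in G_i$ is $f_i\,r(D)$, where
$$f_0:=0,\qquad f_i:=\frac1{r_0r_1}+\dots+\frac1{r_{i-1}r_i}.$$

For a prime $\ell$, let $\mathbb Z_{(\ell)}$ be the ring of rational numbers with denominator prime to $\ell$. A divisor is *$\ell$-integral* if its coefficients lie in $\mathbb Z_{(\ell)}$.

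**Lemma 2.3** *Let $F/K$ and $g:\mathcal Z\to\mathcal X$ be as in 2.1(c). We allow $F=K$ and $g=\mathrm{id}$.*

(i) *The element $\gamma_{K,F}(\tau)$ is the class of $u\,d(g^*V)$.*

(ii) *Suppose that $\ell\nmid r_0r_n$, and let $N$ be an integer. Then $N\gamma_{K,F}(\tau_\ell)=0$ if and only if $g^*(NV+c\mathcal X_k)$ is $\ell$-integral for some $c\in\mathbb Q$.*

*Proof:* Compute $(H_i\cdot D)$ directly when $D$ lies in $H_i'$, and as $-(H_i'\cdot D)$ when $D$ lies in $H_i$. This gives $d(H_i)=r_i\varepsilon_{C_{i-1}}-r_{i-1}\varepsilon_{C_i}$. Hence
$$u\,d(V)=u\sum_{i=1}^n\Big(\frac{\varepsilon_{C_{i-1}}}{r_{i-1}}-\frac{\varepsilon_{C_i}}{r_i}\Big)=E(C,C').$$

By 2.1(a), we may write $\tau=\pi_K(\Delta|_X)$ for a divisor $\Delta$ on $\mathcal X$. After adding a vertical divisor to $\Delta$, we have $d(\Delta)=E(C,C')$. Then $\Delta-uV$ has degree zero on every component of $\mathcal X_k$. Each component of $\mathcal Z_k$ is either contracted by $g$ or mapped finitely onto a component of $\mathcal X_k$, so $d(g^*(\Delta-uV))=0$. By 2.1(a) over $F$, the element $\gamma_{K,F}(\tau)$ is the class of $d(g^*\Delta)=u\,d(g^*V)$. This proves (i).

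By (1), the $\ell$-part of the class of a vector vanishes exactly when that vector equals $d(W)$ for an $\ell$-integral vertical $W$. Since $\ell\nmid u$, part (ii) follows from (i) and 2.1(b). $\square$

# 3 The order of a pair

**Proposition 3.1** *If $(C,C')$ is $\ell$-breakable and $\ell\nmid r_0r_n$, then $\tau_\ell$ has order $\lambda(C,C')$.*

*Proof:* Let $N$ be a power of $\ell$, and apply 2.3(ii) with $g=\mathrm{id}$. The coefficient of $C_0$ in $NV+c\mathcal X_k$ is $cr_0$, so only $c\in\mathbb Z_{(\ell)}$ can occur. Thus $N\tau_\ell=0$ if and only if $NV$ is $\ell$-integral. By the definition of $m_i$, this means that
$$Nm_if_i\in\mathbb Z_{(\ell)}\quad\text{for all }i.\tag{3}$$
On the other hand, $\lambda(C,C')$ divides $N$ if and only if
$$Nm_i/r_i\in\mathbb Z_{(\ell)}\quad\text{for all $i$ such that }\ell\mid r_i.\tag{4}$$
We show that (3) and (4) are equivalent. If $\ell\mid r_i$, then $0<i<n$, both $r_{i-1}$ and $r_{i+1}$ are prime to $\ell$, and
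$$Nm_if_i=m_i\cdot Nf_{i-1}+\frac1{r_{i-1}}\cdot\frac{Nm_i}{r_i}.\tag{5}$$

Assume (3), and let $\ell\mid r_i$. Since $m_{i-1}$ divides $r_{i-1}$, it is prime to $\ell$, so $Nf_{i-1}\in\mathbb Z_{(\ell)}$. Now (5) gives (4).

Assume (4). Starting from $f_0=0$, we move along the path from each index with multiplicity prime to $\ell$ to the next such index. A step from $i-1$ to $i$ adds $1/(r_{i-1}r_i)\in\mathbb Z_{(\ell)}$ to $f$. A step from $i-1$ to $i+1$, over an index with $\ell\mid r_i$, adds to $Nf$ the quantity
$$N(f_{i+1}-f_{i-1})=\frac1{r_{i-1}r_{i+1}}\cdot\frac{r_{i-1}+r_{i+1}}{m_i}\cdot\frac{Nm_i}{r_i},$$
which lies in $\mathbb Z_{(\ell)}$ by (2) and (4). Hence $Nf_i\in\mathbb Z_{(\ell)}$ whenever $\ell\nmid r_i$. This gives (3) at these indices, and (5) gives it at the others. $\square$

# 4 The subgroup $\Psi_{K,L}$

**Proposition 4.1** *For every weakly connected pair, $w\tau\in\Psi_{K,L}$.*

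*Proof:* Choose a finite separable extension $F/L$ such that $e:=[F:K]$ is divisible by $r_0,\dots,r_n$. For instance, adjoin to $L$ a root of the separable Eisenstein polynomial $T^j+tT+t$, where $j\ge2$ is a multiple of all the $r_i$. Let $g:\mathcal Z\to\mathcal X$ be as in 2.1(c).

Fix $i$ and a component $\Gamma$ of $\mathcal Z_k$. Let $a$ and $b$ be the coefficients of $\Gamma$ in $g^*H_i'$ and $g^*H_i$. Since $g^*\mathcal X_k=e\mathcal Z_k$, we have $e\mid a+b$. Let $y\in\mathcal X$ be the image of the generic point of $\Gamma$.

- If $y\ne x_i$, then $y$ misses $H_i'$ or $H_i$. So $a=0$ or $b=0$, and $e\mid b$.
- If $y=x_i$, then near $y$ we have $H_i'=r_{i-1}C_{i-1}$ and $H_i=r_iC_i$, where $C_{i-1}$ and $C_i$ are Cartier divisors. So $r_{i-1}\mid a$ and $r_i\mid b$. Since $r_{i-1}\mid a+b$, we also have $r_{i-1}\mid b$.

In both cases, $b$ is divisible by $\operatorname{lcm}(r_{i-1},r_i)=r_{i-1}r_i/w_i$. Therefore
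$$w\,g^*V=\sum_{i=1}^n\frac{w}{r_{i-1}r_i}\,g^*H_i$$
has integer coefficients. By 2.3(i) and (1), $\gamma_{K,F}(w\tau)=0$. We conclude by 2.1(d). $\square$

**Theorem 4.2** *Let $\ell$ be any prime. Let $(C,C')$ be a weakly connected $\ell$-breakable pair with $\ell\nmid r(C)r(C')$. Then $\tau_\ell$ lies in $\Psi_{K,L}$, and its order is $\lambda(C,C')$.*

*Proof:* The order is given by 3.1. Since $\ell\nmid w$, the element $\tau_\ell$ is a multiple of $w\tau$, which lies in $\Psi_{K,L}$ by 4.1. $\square$

# 5 The converse

**Theorem 5.1** *Let $\ell\ne p$ be a prime, and let $(C,C')$ be a weakly connected pair with $\ell\nmid r(C)r(C')$. Then the order of $\tau_\ell$ in $\Phi_K/\Psi_{K,L}$ is the largest power of $\ell$ dividing $w$.*

*Proof:* Let $N$ be this order. It is a power of $\ell$, and it divides $w$ by 4.1. It remains to show that $N/w_i\in\mathbb Z_{(\ell)}$ for each $i$. Take $g:\mathcal Z\to\mathcal X$ as in 2.1(c), with $F=L$. By 2.3(ii), there is $c\in\mathbb Q$ such that the pull-back of $W:=NV+c\mathcal X_k$ is $\ell$-integral. We evaluate $W$ at a valuation centered at $x_i$.

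Let $q$ be the largest power of $\ell$ dividing $[L:K]$. Choose an integer $s>r_i$ divisible by $q$, by $r_{i-1}$, and by the denominator of $Nf_{i-1}+c$. Then
$$\alpha:=s-r_i/w_i,\qquad\beta:=r_{i-1}/w_i$$
are coprime positive integers. Blow up $x_i$, and then successive crossing points, following Euclid's algorithm for $(\alpha,\beta)$. The last exceptional curve defines a valuation $v$ of $K(X)$, with value group $\mathbb Z$, that takes the values $\alpha$ and $\beta$ on local equations of $C_{i-1}$ and $C_i$ at $x_i$. We evaluate $v$ on divisors by means of local equations at its center, and extend by linearity. Then
$$v(\mathcal X_k)=v(t)=r_{i-1}\alpha+r_i\beta=r_{i-1}s.$$
Near $x_i$ we have $V=f_{i-1}\mathcal X_k+C_i/r_{i-1}$. Hence
$$v(W)=(Nf_{i-1}+c)\,r_{i-1}s+\frac N{w_i}\ \in\ \mathbb Z+\frac N{w_i}.\tag{6}$$

Extend $v$ to $L(X)$ without rescaling. We claim that its values lie in $\mathbb Z_{(\ell)}$. Since $\ell\neq p$, the totally ramified Galois extension $L/K$ contains $K':=K(t^{1/q})$. Since $q\mid v(t)$, the field $K'(X)$ is obtained from $K(X)$ by adjoining a $q$-th root of a unit for $v$, so $v$ is unramified in $K'(X)$. The extension $L(X)/K'(X)$ is Galois of degree prime to $\ell$, so its ramification indices are prime to $\ell$. This proves the claim.

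By properness, the extended valuation has a center on $\mathcal Z$, and this center lies above $x_i$. As $g^*W$ is a $\mathbb Z_{(\ell)}$-linear combination of Cartier divisors, we obtain $v(W)=v(g^*W)\in\mathbb Z_{(\ell)}$. By (6), $N/w_i\in\mathbb Z_{(\ell)}$. $\square$

**Remark 5.2** The hypothesis $\ell\ne p$ is needed in Theorem 5.1, although it is not needed in Theorem 4.2. An example is given in [Lor1], after 7.1. When $p=2$, an elliptic curve of type $I_\nu^*$ with $\nu>1$ may have potentially good reduction. Then $\Psi_{K,L}=\Phi_K$, while the graph contains a path with multiplicities $1,2,\dots,2,1$ and $w=2$.
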